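\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\PD}{PD}

\title[]{Symplectic circle actions on \\ uniruled six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Frankel's theorem for closed symplectic six-manifolds that have a non-zero genus zero Gromov--Witten invariant with one point constraint and all other constraints of even degree. On such a manifold, a symplectic circle action with a fixed point, or with null-homotopic orbit maps, is Hamiltonian. This gives a converse to McDuff's theorem that Hamiltonian circle manifolds are uniruled, in the largest dimension in which a converse can hold. We also show that the non-Hamiltonian actions on these manifolds are, up to deformation, quotients of translations of $F\times\R^2$, with $F$ rational or ruled. Finally, we extend the Liu--Ohta--Ono theorem to six-manifolds with a symplectic circle action: if $c_1\cdot[\omega]^2>0$, then the manifold is uniruled.
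\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Hamiltonian versus uniruled}\

Consider a faithful symplectic circle action on a closed connected symplectic manifold $(M,\omega)$. If the action is Hamiltonian, then it has fixed points. Frankel~\cite{Fr} proved the converse for K\"ahler manifolds, and it is an old problem to determine how far his theorem extends; see the introduction of~\cite{To}. It holds in dimension four (McDuff~\cite{M88}), under the weak Lefschetz property (Ono~\cite{On}), for monotone manifolds (Lupton--Oprea~\cite{LO}; see also Atallah~\cite{At}), and for semi-free actions with isolated fixed points (Tolman--Weitsman~\cite{TWe}).

In dimension six it fails. McDuff~\cite{M88}, Tolman~\cite{To}, and Jang--Tolman~\cite{JT} constructed non-Hamiltonian actions with fixed points, and Kotschick~\cite{Ko} constructed a free action whose orbits are contractible. So one would like to know on which six-manifolds Frankel's theorem survives.

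A natural candidate comes from another theorem of McDuff~\cite{M09}: a closed manifold with a Hamiltonian circle action is uniruled. Following Hu--Li--Ruan~\cite{HLR}, we call $M$ \textbf{uniruled} if some genus zero Gromov--Witten invariant
\[
\langle \pt,\alpha_2,\dots,\alpha_k\rangle_A, \qquad 0\neq A\in H_2(M;\Z)/\text{torsion},
\]
is non-zero. We call $M$ \textbf{evenly uniruled} if the classes $\alpha_i$ can be chosen of even degree. Both properties depend only on the deformation class of $\omega$. Uniruled projective manifolds are evenly uniruled (Koll\'ar and Ruan; see~\cite[\S3.1]{LR}), and so are symplectic $S^2$-bundles over arbitrary closed symplectic manifolds. We know of no uniruled manifold that is not evenly uniruled.

Our main result is a converse to McDuff's theorem. The \textbf{orbit maps} are the loops $s\mapsto s\cdot x$, for $x\in M$.

\begin{theorem}\label{thm:main}
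Let the circle act faithfully and symplectically on a closed connected symplectic six-manifold $(M,\omega)$. Suppose that $M$ is evenly uniruled. Then the following are equivalent.
\begin{enumerate}
\item The action is Hamiltonian.
\item The action has a fixed point.
\item The orbit maps have finite order in $\pi_1(M)$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proofs}. There is no assumption on the fixed set, on the stabilizers, or on the Lefschetz property. For example, the theorem applies to $S^2\times Y$ for every closed connected symplectic four-manifold $Y$, with any form that is deformation equivalent to a product form.

The closest earlier results are the following two. Cho, Hwang, and Suh~\cite{CHS} showed that a symplectic circle action on a six-manifold, whose fixed set is nonempty and of dimension at most two, is Hamiltonian exactly when its reduced spaces have $b^+=1$. Their criterion refers to the action, whereas the hypothesis of Theorem~\ref{thm:main} refers only to the manifold. Henigman and Karshon~\cite{HK} showed that a symplectic $T^{n-1}$ action on a closed $2n$-manifold is Hamiltonian when its orbit maps are null-homotopic.

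Our argument is modelled on that of Henigman and Karshon. The momentum map of a non-Hamiltonian action unrolls to a periodic one on a covering space. In their setting the reduced spaces are two-dimensional, so the Duistermaat--Heckman function is concave; periodicity then removes the walls, and the Chern class of the level sets vanishes. In our setting the reduced spaces are four-dimensional, and concavity can fail. A form of it remains when $b^+=1$, as Lin~\cite{Lin} observed and as was used in~\cite{CHS}.

The new step is to deduce $b^+=1$ from uniruledness (Proposition~\ref{prop:bplus}), and for this we use periodicity a second time. The covering space is infinitely tall, while a holomorphic sphere of bounded area has bounded height. So we can close up the covering space, far from the spheres that we count, by a divisor $D$ that resolves a reduced space. These spheres have intersection number zero with $D$. If $b^+\geq2$, then a theorem of Taubes allows us to arrange that no such sphere passes through a general point of $D$, and the count must be zero.

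\begin{remark}\label{rk:sharp}
The dimension in Theorem~\ref{thm:main} cannot be increased. The product of McDuff's six-dimensional example with $\CP^m$, for $m\geq1$, is evenly uniruled and has a non-Hamiltonian action with fixed points.

The word ``evenly'' is a limitation of our proof. The proof allows constraints of every degree except three, and we do not know how to treat that degree; see Question~\ref{q:three}.
\end{remark}

\subsection{Non-Hamiltonian actions on uniruled manifolds}\

Uniruled six-manifolds can carry non-Hamiltonian actions: translate $\CP^2\times T^2$ along the torus. We deduce Theorem~\ref{thm:main} from the following result, which says that all examples are of this kind, up to deformation and covering. A closed symplectic four-manifold is \textbf{rational or ruled} if it is $\CP^2$, an $S^2$-bundle over a surface, or a blowup of one of these.

\begin{theorem}\label{thm:structure}
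Let the circle act faithfully and symplectically on a closed connected symplectic six-manifold $(M,\omega)$, and suppose that the action is not Hamiltonian. Then the following are equivalent.
\begin{enumerate}
\item $M$ is evenly uniruled.
\item After deforming $\omega$ through invariant symplectic forms, there exist a closed rational or ruled four-manifold $(F,\omega_F)$ and a symplectic covering map
\[
(F\times\R^2,\ \omega_F+dt\wedge ds)\longrightarrow M
\]
that takes $\partial/\partial s$ to the generator of the action.
\end{enumerate}
If they hold, then the action is locally-free and its orbit maps have infinite order in $\pi_1(M)$.
\end{theorem}

\subsection{A numerical criterion}\

Liu~\cite{Liu} and Ohta--Ono~\cite{OO} proved that a closed symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled, hence uniruled. The corresponding statement for $c_1\cdot[\omega]^{n-1}$ is not true in every dimension $2n$: Wu~\cite{Wu} recently constructed aspherical counterexamples for all $n\geq5$. We show that it is true for six-manifolds with circle symmetry.

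\begin{theorem}\label{thm:numerical}
Let the circle act faithfully and symplectically on a closed connected symplectic six-manifold $(M,\omega)$ with $c_1(M)\cdot[\omega]^2>0$. Then either the action is Hamiltonian, or the conditions of Theorem~\ref{thm:structure} hold. In particular, $M$ is uniruled, and an action with a fixed point is Hamiltonian.
\end{theorem}

We prove Theorems~\ref{thm:structure} and~\ref{thm:numerical} in Section~\ref{sec:proofs}.

\subsection{Outline of the paper}\

Section~\ref{sec:prelim} contains background on reduced spaces, four-manifolds, and Gromov--Witten invariants. In Section~\ref{sec:caps}, we close up a piece of the cyclic cover by smooth divisors (Proposition~\ref{prop:caps}). In Section~\ref{sec:bplus}, we use these divisors to show that the reduced spaces of an evenly uniruled manifold have $b^+=1$ (Proposition~\ref{prop:bplus}). In Section~\ref{sec:periodic}, we combine concavity with periodicity to obtain a splitting (Proposition~\ref{prop:split}). In Section~\ref{sec:proofs}, we prove the three theorems. Section~\ref{sec:questions} lists some open questions.

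\section{Preliminaries}\label{sec:prelim}

We write $S^1=\R/\Z$, and we denote by $\xi$ the vector field that generates the action. Momentum maps satisfy $\iota_\xi\omega=-d\mu$. Cohomology has real coefficients.

\subsection{Circle-valued momentum maps}\

Let the circle act faithfully and symplectically on a closed connected six-manifold $(M,\omega)$, and suppose that the action is not Hamiltonian. By averaging, every class near $[\omega]$ contains an invariant symplectic form near $\omega$, for which the action is still not Hamiltonian. If the class is rational, then the periods of $\iota_\xi\omega$ form a non-trivial discrete subgroup of $\R$. We call $\omega$ \textbf{normalized} if this subgroup is $\Z$. Thus, a small invariant perturbation followed by a rescaling makes $\omega$ normalized.

For a normalized form there is a momentum map $M\to\R/\Z$. It has no local extrema~\cite{M88}, and its level sets are connected~\cite[Theorem~3.1]{Be}. Pulling back $\R\to\R/\Z$, we obtain the \textbf{cyclic cover} $\widehat M\to M$, with a momentum map $\mu\colon\widehat M\to\R$. The cyclic cover is an example of the following notion.

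\begin{definition}
A \textbf{slab} is a symplectic six-manifold with a faithful Hamiltonian circle action whose momentum map is proper onto an open interval, has connected level sets, and has no local extrema.
\end{definition}

In a slab, every fixed point has weights of both signs. So the components of the fixed set are points and surfaces.

\subsection{Reduced spaces}\

Let $t$ be a regular value of the momentum map of a slab. We write $N_t=\mu^{-1}(t)$, and we denote by $(X_t,\omega_t)$ the reduced space $N_t/S^1$, which is a closed connected symplectic four-orbifold. A \textbf{connection one-form} on $N_t$ is an invariant form $\theta$ with $\theta(\xi)=1$. The \textbf{real Chern class} of $N_t$ is $e_t:=[d\theta]\in H^2(X_t)$.

A neighbourhood of $N_t$ is isomorphic to $N_t\times(-\delta,\delta)$, with the form $\omega_t+d(r\theta)$ and the momentum map $t+r$. This gives the Duistermaat--Heckman formula~\cite{DH}:
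\begin{equation}\label{eq:DH}
[\omega_{t+r}]=[\omega_t]+r\,e_t .
\end{equation}
If the action on $N_t$ is free, then the symplectic cut~\cite{Le} of $\{\mu\leq t\}$ is smooth. It contains $X_t$ as a symplectic submanifold whose normal bundle has first Chern class $e_t$.

We denote by $b^+$ the positive index of the cup product on $H^2$. The following facts are known; see~\cite{Lin,CHS}.

\begin{lemma}\label{lem:walls}
For any slab, the following holds.
\begin{enumerate}
\item The function $f(t):=\int_{X_t}\omega_t^2$ extends to a positive continuous piecewise polynomial function. At a critical value $c$ we have $f'(c_+)\leq f'(c_-)$, and the inequality is strict if $\mu^{-1}(c)$ contains a fixed surface.
\item The number $b^+(X_t)$ is the same for all regular values $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every level set contains regular points, so every reduced space has positive volume. The rest of (1) is the wall-crossing formula of Guillemin--Lerman--Sternberg~\cite{GLS}; see also~\cite[\S3]{Gr}. By that formula, as $t$ crosses $c$, an isolated fixed point changes the polynomial by a multiple of $(t-c)^2$, and a fixed surface $\Sigma$ with weights $a$ and $-b$ changes it by
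\[
-\frac{2}{ab}\,(t-c)\int_\Sigma\omega+O\big((t-c)^2\big).
\]

For (2), let $c$ be a critical value, and let $X_c=\mu^{-1}(c)/S^1$. Choose an invariant compatible metric that is standard near the fixed set. The gradient flow induces a continuous surjection $X_{c+\epsilon}\to X_c$, which is bijective away from the fixed points. Its fibre over a fixed point is the weighted projectivization of the sum of the positive weight spaces. This fibre is a single point, except at an isolated fixed point with weights $a,b,-d$, where $a,b,d>0$. There it is an orbifold sphere of self-intersection $-d/(ab)$, and it has a neighbourhood that is bounded by a rational homology sphere. Collapsing these spheres removes a negative definite orthogonal summand from the intersection form. So $b^+(X_{c+\epsilon})=b^+(X_c)$. The same argument applies to $X_{c-\epsilon}$.
\end{proof}

\subsection{Symplectic four-manifolds}\

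An \textbf{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$. Its homology class is an \textbf{exceptional class}. We will use the following results.

\begin{theorem}\label{thm:four}
Let $(X,\omega)$ be a closed connected symplectic four-manifold.
\begin{enumerate}
\item \textup{(Taubes~\cite{Ta}.)} If $b^+(X)\geq2$, then for every compatible $J$ the class $-c_1(X)$ is Poincar\'e dual to a finite, possibly empty, sum of $J$-holomorphic curves with positive coefficients. In particular, $c_1(X)\cdot[\omega]\leq0$. The same holds when $X$ is an orbifold \textup{(Chen~\cite[\S3]{Ch})}.
\item \textup{(McDuff~\cite{M90,M92}.)} The set of exceptional classes depends only on the deformation class of $\omega$. Unless $X$ is rational or ruled, distinct exceptional classes are orthogonal, so there are finitely many of them.
\item \textup{(Liu~\cite{Liu}, Ohta--Ono~\cite{OO}.)} If $c_1(X)\cdot[\omega]>0$, then $X$ is rational or ruled.
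\item \textup{(McDuff; see~\cite[Chapter~7]{We} and~\cite[\S4.1]{LR}.)} $X$ is uniruled if and only if it is rational or ruled.
\end{enumerate}
\end{theorem}

Rational and ruled manifolds have $b^+=1$.

\begin{lemma}\label{lem:spheres}
Let $X$ be a closed connected symplectic four-manifold with $b^+\geq2$. For a generic compatible $J$, every non-constant $J$-holomorphic sphere covers one of finitely many exceptional spheres.
\end{lemma}

\begin{proof}
For generic $J$, a simple sphere $C$ has non-negative index, so $c_1(C)\geq1$. By Theorem~\ref{thm:four}(1) and positivity of intersections, $C\cdot C<0$. The adjunction formula then shows that $C$ is an exceptional sphere. A class of negative square contains at most one simple curve, so finiteness follows from Theorem~\ref{thm:four}(2).
\end{proof}

\subsection{Gromov--Witten invariants and coverings}\label{subsec:GW}\

Symplectic manifolds of dimension at most six are semipositive, so we use the definition of Gromov--Witten invariants by pseudocycles~\cite[Chapters~6 and~7]{MS}. It is convenient to group the homology classes by area. For $a>0$, let
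\[
\GW^M_a(\alpha_2,\dots,\alpha_k):=\sum_{\omega(A)=a}\langle\pt,\alpha_2,\dots,\alpha_k\rangle_A .
\]
The sum is finite, by Gromov compactness.

\begin{lemma}\label{lem:area}
Suppose that the closed connected six-manifold $M$ is evenly uniruled and carries a non-Hamiltonian symplectic circle action. Then $\omega$ can be deformed through invariant symplectic forms to a normalized form for which
\[
\GW^M_a(\alpha_2,\dots,\alpha_k)\neq0
\]
for some $a>0$, some $k\geq1$, and some classes $\alpha_i$ of degree at least four.
\end{lemma}

\begin{proof}
Choose a non-zero invariant $\langle\pt,\alpha_2,\dots,\alpha_k\rangle_A$ with constraints of even degree. By the fundamental class axiom, no constraint has degree zero. By the divisor axiom, we can discard those of degree two.

Fix an $\omega$-compatible $J$. Every form $\omega'$ that is close enough to $\omega$ satisfies $\omega'(v,Jv)\geq\frac12\omega(v,Jv)$ and $\omega'(A)\leq2\omega(A)$. If a class $B$ contains a $J$-holomorphic stable map and $\omega'(B)=\omega'(A)$, then $\omega(B)\leq4\omega(A)$. So $B$ belongs to a finite set that does not depend on $\omega'$. Choose $\omega'$ invariant, with a rational class that takes distinct values on this finite set. Then $A$ is the only class of its area that contributes to the sum. Finally, rescale $\omega'$.
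\end{proof}

We will move these counts from one manifold to another, as follows. Fix a generic compatible $J$ on $M$ and a generic point $x$. Consider the simple spheres of area $a$, with $k$ marked points of which the first maps to $x$, and with the Chern number that is dictated by the degrees of the $\alpha_i$. Evaluation at the other marked points is a pseudocycle in $M^{k-1}$. Its pairing with $\alpha_2\times\dots\times\alpha_k$ is $\GW^M_a(\alpha_2,\dots,\alpha_k)$.

Let $p\colon\widetilde M\to M$ be a covering map. Lift $\omega$ and $J$, and choose $\tilde x\in p^{-1}(x)$. The lifted metric has bounded geometry. So, by the monotonicity lemma, there is a radius $R$ such that every connected closed $J$-curve through $\tilde x$ of area at most $a$ lies within distance $R$ of $\tilde x$. This conclusion uses $J$ only on the closed ball $K$ of radius $R+1$, and it is stable under small perturbations of $J$.

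Let $U\subset\widetilde M$ be an open set that contains $K$. Spheres through $x$ lift uniquely to spheres through $\tilde x$. Hence our pseudocycle lifts to a pseudocycle in $U^{k-1}$ whose image has compact closure. Its class $z\in H_*(U^{k-1};\R)$ satisfies
\begin{equation}\label{eq:z}
\GW^M_a(\alpha_2,\dots,\alpha_k)=\langle p^*\alpha_2\times\dots\times p^*\alpha_k,\ z\rangle .
\end{equation}
Now let $U$ be symplectically embedded in a closed six-manifold $W$, and let $J_W$ be a compatible structure on $W$ that equals $J$ on $K$. Then every $J_W$-holomorphic stable map of area $a$ through $\tilde x$ lies in $K$. \emph{So $z$ is also the class of the corresponding pseudocycle for $(W,J_W,\tilde x)$.}

\section{Closing up the cyclic cover}\label{sec:caps}

In this section we prove the following proposition, which is needed in Section~\ref{sec:bplus}.

\begin{proposition}\label{prop:caps}
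Consider a slab whose reduced spaces have $b^+\geq2$. Let $-H<H$ be regular values, and let $U=\mu^{-1}((-H,H))$. Then there exist a closed connected symplectic six-manifold $W$, a closed symplectic submanifold $D\subset W$ of codimension two, and a symplectic embedding $U\subset W\setminus D$, with the following properties.
\begin{enumerate}
\item Each component of $D$ has $b^+\geq2$.
\item $D\cdot E\geq0$ for every exceptional class $E$ of a component of $D$.
\item The restriction map $H^j(W\setminus D)\to H^j(U)$ is onto for all $j\geq4$.
\end{enumerate}
\end{proposition}

Cutting at $\pm H$ would give an orbifold, and it would give no control over (2). So we first insert some fixed points. The next lemma is a variant of the resolution procedure of Niederkr\"uger--Pasquotto~\cite{NP} and of a construction of Tolman--Watts~\cite{TWa}.

\begin{lemma}\label{lem:step}
Let $t_0$ be a regular value of a slab $P$. Suppose that we are in one of the following two cases.
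\begin{enumerate}
\item[(i)] The largest order of a stabilizer on $N_{t_0}$ is $m\geq2$.
\item[(ii)] The action on $N_{t_0}$ is free, and $E\subset X_{t_0}$ is an exceptional sphere.
\end{enumerate}
Then, for small $\delta>0$, there is a slab $P'$ that agrees with $P$ below $t_0$, whose momentum image has supremum $t_0+\delta$, and whose only critical value in $[t_0,t_0+\delta)$ is $t_0$. Each fixed point on that level has exactly one negative weight. Moreover, for $t_0<t<t_0+\delta$, the following holds.

In case \textup{(i)}, every stabilizer on $N'_t$ has order less than $m$.

In case \textup{(ii)}, the action on $N'_t$ is free, and there is a diffeomorphism $X'_t\cong X_t$ under which the symplectic forms are deformation equivalent and $e'_t=e_t-\PD(E)$.
\end{lemma}

\begin{proof}
We work in $\mu^{-1}((t_0-\delta,t_0+\delta))\cong N_{t_0}\times(-\delta,\delta)$, and we shrink $\delta$ as needed. Denote the action by $\varphi$. In case (i), let $Q$ be the fixed set of $\Z_m$. In case (ii), let $m=1$, and let $Q$ be the product of $(-\delta,\delta)$ with the preimage of $E$ in $N_{t_0}$. In both cases $Q$ is an invariant symplectic submanifold of positive codimension, and every point of $Q$ has stabilizer exactly $\Z_m$.

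Choose an invariant compatible complex structure on the normal bundle $\nu$ of $Q$. Write $\nu=\bigoplus\nu_j$, where $\varphi_{1/m}$ acts on $\nu_j$ as $e^{2\pi i j/m}$. In case (i) we take $1\leq j\leq m-1$, and in case (ii) we take $j=1$. Let $\beta$ be the fibrewise circle action that has weight $j$ on $\nu_j$.

By the equivariant sym\-plec\-tic neighbourhood theorem, we can identify a neighbourhood of $Q$ with a neighbourhood of the zero section of $\nu$, equipped with the coupling form of an invariant Hermitian connection that preserves the splitting. Then $\beta$ commutes with $\varphi$, and it has the momentum map
\[
h=\pi\sum_j j\,|v_j|^2 .
\]
We can assume that the neighbourhood contains $\{h\leq2\delta\}$. Because $\varphi_{1/m}=\beta_{1/m}$, the formula
\[
\tau_s:=\varphi_{s/m}\circ\beta_{-s/m}
\]
defines a circle action on this neighbourhood, with momentum map $(\mu-t_0-h)/m$. This action is free, because it covers the free action of $S^1/\Z_m$ on $Q$.

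From $\{\mu<t_0+\delta\}$, remove the open subset $\{\mu-t_0>h\}$ of our neighbourhood, and collapse the $\tau$-orbits in its boundary $\{\mu-t_0=h\}$. This is a symplectic cut by a free action, so the result $P'$ is a symplectic manifold. The action $\varphi$ and its proper momentum map descend to $P'$, and the level sets remain connected.

We compute the new stabilizers. Let $v$ be a point of $\{\mu-t_0=h\}$, and suppose that $\varphi_s(v)=\tau_r(v)$. Projecting to $Q$ gives $r\equiv ms \bmod 1$. Since $\tau_{ms}=\varphi_s\circ\beta_{-s}$, the stabilizer of $[v]$ is therefore the $\beta$-stabilizer of $v$. For $v\in Q$ this is the whole circle. These points lie on the level $t_0$, and their non-zero weights are the numbers $j$ and the single negative weight $-m$. In particular they are not local extrema, so $P'$ is a slab.

For $v\notin Q$, the $\beta$-stabilizer has order less than $m$ in case (i), and it is trivial in case (ii). Away from the cut locus the stabilizers are unchanged, and the part of $Q$ above $t_0$ has been removed. This proves the claims about stabilizers.

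Finally, in case (ii), the space $X'_t$ is obtained from $X_t$ by removing a disc bundle of size $t-t_0$ around $E$ and collapsing the boundary circles. It is diffeomorphic to $X_t$, and its form is a deformation of $\omega_t$ that lies in the class $[\omega_t]-(t-t_0)\PD(E)$. The formula for $e'_t$ follows from~\eqref{eq:DH}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:caps}]
Starting slightly above $H$, apply case (i) of Lemma~\ref{lem:step} at successively higher levels. After finitely many steps we reach a level on which the action is free. By Lemma~\ref{lem:walls}(2), its reduced space $X$ is a manifold with $b^+\geq2$.

By Theorem~\ref{thm:four}(2), the exceptional classes $E_1,\dots,E_l$ of $X$ are pairwise orthogonal. Applying case (ii) to a sphere in the class $E_i$ does not change the set of exceptional classes. It increases the value of the real Chern class on $E_i$ by one, and it does not change its value on the other $E_j$. So, after finitely many further steps, the real Chern class is non-negative on every exceptional class.

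Reversing the action, do the same below $-H$. Then cut at the two levels that we have reached. This gives $W$, and we let $D$ be the union of the two cut loci. Property (1) follows from Lemma~\ref{lem:walls}(2). Property (2) holds because the normal bundle of each cut locus has the real Chern class as its first Chern class (at the lower end, for the reversed action).

For (3), note that $|\mu|$ is a Morse--Bott function on $W\setminus(D\cup U)$. Its critical manifolds are the new fixed components. They have dimension at most two and index two. So, up to homotopy, $W\setminus D$ is obtained from $U$ by attaching cells of dimension at most four. Hence $H^{j+1}(W\setminus D,U)=0$ for $j\geq4$, which implies (3).
\end{proof}

\section{The reduced spaces of a uniruled manifold}\label{sec:bplus}

\begin{proposition}\label{prop:bplus}
Let the circle act faithfully on a closed connected six-manifold $M$, preserving a normalized symplectic form. Suppose that $\GW^M_a(\alpha_2,\dots,\alpha_k)\neq0$ for some classes $\alpha_i$ of degree at least four. Then the reduced spaces have $b^+=1$.
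\end{proposition}

\begin{proof}
The reduced spaces are symplectic, so $b^+\geq1$. Suppose that $b^+\geq2$. We will show that the invariant vanishes.

Apply \S\ref{subsec:GW} to the cyclic cover $p\colon\widehat M\to M$. Because $\mu\colon\widehat M\to\R$ is onto, we can choose regular values $\pm H$ such that $U=\mu^{-1}((-H,H))$ contains the ball $K$. Let $z\in H_*(U^{k-1};\R)$ be the class in~\eqref{eq:z}, and let $W$ and $D$ be as in Proposition~\ref{prop:caps}. Choose a compatible structure $J_W$ on $W$ that equals $J$ on $K$, that preserves $TD$, and whose restriction to $D$ is generic in the sense of Lemma~\ref{lem:spheres}.

Let $\mathcal S$ be the space of genus zero $J_W$-holomorphic stable maps, with $k$ marked points, that have area $a$ and intersection number zero with $D$. By Gromov's theorem, $\mathcal S$ is compact. All the stable maps of area $a$ through $\tilde x$ lie in $K$, so they belong to $\mathcal S$.

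We claim that each element of $\mathcal S$ is either contained in $D$ or disjoint from $D$. A non-constant component that lies in $D$ covers an exceptional sphere, by Lemma~\ref{lem:spheres}. So it has non-negative intersection number with $D$, by Proposition~\ref{prop:caps}(2). A component that does not lie in $D$ also has non-negative intersection number with $D$, and this number is zero only if the component misses $D$. The total is zero, so every non-constant component lies in $D$ or misses $D$. The image is connected, and the claim follows.

Choose a point $y\in D$ that is on none of the finitely many holomorphic spheres in $D$. By the claim, no element of $\mathcal S$ passes through $y$. By compactness, there is a point $x_1\in W\setminus D$ near $y$ through which no element of $\mathcal S$ passes.

Join $\tilde x$ to $x_1$ by a path in $W\setminus D$. The elements of $\mathcal S$ that meet this path form a compact set. By the claim, they are disjoint from $D$. So they all lie in the interior of a compact subset of $W\setminus D$. By Gromov compactness, this property and the absence of curves through $x_1$ both persist under small perturbations of $J_W$ and of the path. For this it does not matter whether $D$ remains holomorphic.

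Now move the point constraint along the path, using a generic small perturbation of the data, and consider only the classes whose intersection number with $D$ is zero. We obtain a bordism of pseudocycles, inside a compact subset of $(W\setminus D)^{k-1}$, from the pseudocycle that represents $z$ to the empty pseudocycle. So the image of $z$ in $H_*((W\setminus D)^{k-1};\R)$ is zero.

By Proposition~\ref{prop:caps}(3), each class $p^*\alpha_i|_U$ extends to $W\setminus D$. Therefore the right-hand side of~\eqref{eq:z} vanishes, which is a contradiction.
\end{proof}

\begin{remark}
The proof needs the momentum image to be unbounded, and the conclusion is false for Hamiltonian actions. For the rotation of $S^2\times\mathrm{K3}$, the reduced spaces have $b^+=3$, and the spheres run through the whole momentum image.
\end{remark}

\section{Periodicity and splitting}\label{sec:periodic}

In this section we carry out the argument of Henigman and Karshon~\cite{HK} for reduced spaces with $b^+=1$. The concavity that we use is due to Lin~\cite{Lin}. The absence of fixed points is due to Cho--Hwang--Suh~\cite{CHS}; we include its proof, because we also need the vanishing of the Chern class.

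\begin{proposition}\label{prop:split}
Let the circle act faithfully on a closed connected six-manifold $M$, preserving a normalized symplectic form. Suppose that the reduced spaces have $b^+=1$. Then the action is locally-free. Moreover, for every $t_0$ there exist a closed connected symplectic four-manifold $F$, a finite symplectic orbifold covering $F\to X_{t_0}$, and a symplectic covering map
\[
(F\times\R^2,\ \omega_F+dt\wedge ds)\longrightarrow M
\]
that takes $\partial/\partial s$ to $\xi$.
\end{proposition}

\begin{proof}
We work on the cyclic cover, where the function $f(t)=\int_{X_t}\omega_t^2$ has period one. By~\eqref{eq:DH}, at regular values we have $f'=2\,e_t\cdot[\omega_t]$ and $f''=2\,e_t^2$. Hence
\[
\big(\sqrt f\big)''=f^{-3/2}\Big(e_t^2\,[\omega_t]^2-(e_t\cdot[\omega_t])^2\Big).
\]
Because $b^+=1$, the cup product is negative definite on the orthogonal complement of $[\omega_t]$. So the right-hand side is non-positive. Together with Lemma~\ref{lem:walls}(1), this shows that $\sqrt f$ is concave on $\R$. A periodic concave function is constant, so $f$ is constant.

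It follows that $e_t\cdot[\omega_t]=0$ and $e_t^2=0$. By negative definiteness, $e_t=0$ for every regular value $t$. Subtracting a basic one-form from a connection one-form, we obtain a \emph{closed} connection one-form on $N_t$. Its integral along an orbit map is $1$. So the orbit maps are not null-homologous in $N_t$.

Next, we show that there are no fixed points. There are no fixed surfaces, by the strict inequality in Lemma~\ref{lem:walls}(1). Suppose that there is an isolated fixed point. After possibly reversing the action, it has two positive weights. By the local normal form, the level sets slightly above it contain an invariant three-sphere. An orbit map in this sphere is null-homotopic, which contradicts the previous paragraph. So the action is locally-free, and every value is regular.

We now construct $F$. Let $N=N_{t_0}$. By averaging, the classes of the closed connection one-forms are exactly the elements of $H^1(N)$ that take the value $1$ on an orbit map. So we can choose such a form $\theta$ with rational periods. For some integer $q\geq1$, the form $q\theta$ is then the differential of a map $N\to\R/\Z$. This map is a fibration, and its fibres are transverse to $\xi$. Let $F$ be a component of a fibre. The restriction $\omega_F$ of $\omega$ to $F$ is symplectic, the map $F\to X_{t_0}$ is a finite symplectic orbifold covering, and the map
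\[
F\times\R\to N,\qquad (x,s)\mapsto s\cdot x,
\]
is a covering.

Because $\mu$ is a proper invariant submersion, $\widehat M$ is equivariantly diffeomorphic to $N\times\R$. So $\theta$ extends to a closed invariant one-form on $\widehat M$ with $\theta(\xi)=1$. Define a vector field $\eta$ by $\iota_\eta\omega=\theta$. It commutes with $\xi$, it preserves $\omega$ and $\theta$, and
\[
d\mu(\eta)=\omega(\eta,\xi)=1 .
\]
Since $\mu$ is proper, the flow $\psi_t$ of $\eta$ is complete, and it identifies $N\times\R$ with $\widehat M$. Therefore
\[
\Phi\colon F\times\R^2\to\widehat M,\qquad \Phi(x,t,s)=s\cdot\psi_t(x),
\]
is a covering map. The forms $\theta=\iota_\eta\omega$ and $d\mu=-\iota_\xi\omega$ vanish on $F$, and they are preserved by both flows. Hence $\Phi^*\omega=\omega_F+dt\wedge ds$. Composing $\Phi$ with $\widehat M\to M$ completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

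We begin by comparing the invariants of $M$ with those of $F$.

\begin{lemma}\label{lem:cover}
Let $p\colon F\times\R^2\to M$ be a symplectic covering map, where $F$ and $M$ are closed and connected and $\dim F=4$. Then
\[
\GW^M_a(\alpha_2,\dots,\alpha_k)=\GW^F_a(p^*\alpha_2|_F,\dots,p^*\alpha_k|_F).
\]
If $F$ is rational or ruled, then $M$ is evenly uniruled.
\end{lemma}

\begin{proof}
In \S\ref{subsec:GW}, take $U$ to be the product of $F$ with a large disc, and take $W=F\times T^2$, where the torus is large enough to contain the disc. The classes $p^*\alpha_i|_U$ are pulled back from $F$, so they extend to $W$. By~\eqref{eq:z}, the invariant of $M$ equals the invariant of $W$ with these extensions as constraints. For a product almost complex structure on $W$, the spheres through a given point lie in one copy of $F$, whose normal bundle is trivial. This gives the formula.

If $F=\CP^2$ and $a$ is the area of a line, then $\GW^F_a([\omega_F]^2)\neq0$. So $\GW^M_a([\omega]^2)\neq0$.

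Any other rational or ruled manifold contains a symplectic sphere of square zero, and the class $B_0$ of this sphere has $\langle\pt\rangle_{B_0}=1$~\cite{M90}. Moreover, $\langle\pt\rangle_B\geq0$ for every class $B$ of $F$. Indeed, for generic data, the spheres that are counted are immersed and have trivial normal bundle. The point constraint leaves a real Cauchy--Riemann operator on a line bundle of degree $-1$ over $S^2$. Every such operator is invertible, so every sphere counts positively (see~\cite[Chapter~7]{We}). Thus, for $a=\omega_F(B_0)$ and $k=1$, we have $\GW^M_a=\GW^F_a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $M$ is evenly uniruled. Deform $\omega$ as in Lemma~\ref{lem:area}. By Proposition~\ref{prop:bplus}, the reduced spaces have $b^+=1$. Proposition~\ref{prop:split} then gives a symplectic covering map $F\times\R^2\to M$ that takes $\partial/\partial s$ to $\xi$. By Lemma~\ref{lem:cover}, the manifold $F$ has a non-zero invariant with a point constraint. So it is rational or ruled, by Theorem~\ref{thm:four}(4). This proves that (1) implies (2).

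The converse follows from Lemma~\ref{lem:cover} and the deformation invariance of Gromov--Witten invariants.

Finally, suppose that (2) holds. Then $\xi$ has no zeros. Also, every non-trivial iterate of an orbit map lifts to a path in $F\times\R^2$ that is not closed, so it is not null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An extremum of a momentum map is a fixed point, so (1) implies (2). All orbit maps are homotopic to each other, so (2) implies (3). If the action is not Hamiltonian, then its orbit maps have infinite order, by Theorem~\ref{thm:structure}. So (3) implies (1).
\end{proof}

For Theorem~\ref{thm:numerical}, we express $c_1(M)\cdot[\omega]^2$ as an average over one period.

\begin{lemma}\label{lem:mean}
Let the circle act faithfully on a closed connected six-manifold $M$, preserving a normalized symplectic form $\omega$. Then
\[
c_1(M)\cdot[\omega]^2=2\int_0^1 c_1(X_t)\cdot[\omega_t]\;dt,
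\]
where $c_1(X_t)$ is the orbifold Chern class.
\end{lemma}

\begin{proof}
An invariant Hermitian connection on $\det TM$ gives a closed invariant form $\rho$ that represents $c_1(M)$, and an invariant function $g$ with $\iota_\xi\rho=-dg$. Away from the fixed set, let $\theta=\langle\xi,\cdot\rangle/|\xi|^2$, for an invariant metric. Then
\[
\rho':=\rho-d(g\theta)
\]
is basic. On a regular level set, $TM$ is equivariantly the sum of the pullback of $TX_t$ and a trivial line bundle. So $\rho'$ descends to a form that represents $c_1(X_t)$.

Let $r$ be the distance to the fixed set. Then $|\theta|=O(r^{-1})$ and $|d\theta|=O(r^{-2})$. The fixed set has codimension at least four, so $\rho'\wedge\omega^2$ is integrable, and the boundary of the tube of radius $r$ has volume $O(r^3)$. By Stokes' theorem,
\[
\int_M\rho\wedge\omega^2=\int_M\rho'\wedge\omega^2 .
\]
Write $\omega=\omega'+d\mu\wedge\theta$. Then $\iota_\xi\omega'=0$, so the six-form $\rho'\wedge\omega'^2$ is horizontal and must vanish. Thus $\rho'\wedge\omega^2=2\,\rho'\wedge\omega'\wedge d\mu\wedge\theta$. Integrating over the level sets and then over $\R/\Z$ gives the formula.
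\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
If the action is Hamiltonian, then $M$ is uniruled by McDuff's theorem~\cite{M09}. Suppose that it is not Hamiltonian. The inequality $c_1(M)\cdot[\omega]^2>0$ is preserved by small perturbations and by rescaling, so we can assume that $\omega$ is normalized.

By Lemma~\ref{lem:mean}, there is a regular value $t_0$ with $c_1(X_{t_0})\cdot[\omega_{t_0}]>0$. By the orbifold case of Theorem~\ref{thm:four}(1), we have $b^+(X_{t_0})=1$. By Lemma~\ref{lem:walls}(2), the same is true at every regular value. Apply Proposition~\ref{prop:split} at $t_0$. Because $F$ is a finite symplectic orbifold cover of $X_{t_0}$, it satisfies $c_1(F)\cdot[\omega_F]>0$. By Theorem~\ref{thm:four}(3), it is rational or ruled. So condition (2) of Theorem~\ref{thm:structure} holds. In particular, $M$ is uniruled and the action has no fixed points.
\end{proof}

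\section{Open questions}\label{sec:questions}

\subsection{Constraints of degree three}\

The caps of Section~\ref{sec:caps} can kill three-dimensional homology, namely, the classes of the circle bundles over the surfaces at which we insert fixed points. This is the only reason for the restriction on degrees in Proposition~\ref{prop:bplus}.

\begin{question}\label{q:three}
Does Theorem~\ref{thm:main} remain true for a six-manifold that is uniruled only by invariants with constraints of degree three? Does such a manifold exist?
\end{question}

\subsection{Actions of complexity two}\

The products in Remark~\ref{rk:sharp} admit Hamiltonian circle actions on their second factor. This suggests the following version of our results in higher dimensions.

\begin{question}
Let a torus of dimension $n-2$ act faithfully and symplectically, with a fixed point, on a closed connected uniruled symplectic $2n$-manifold, where $n\geq4$. Must some subcircle act in a Hamiltonian way?
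\end{question}

\end{document}
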